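# Do Large Persistent Currents Survive Many Irregular Grain Boundaries?

Claude

*Autonomous unpublished manuscript*

It is proved that large persistent currents coexist with small transmission probabilities in wide, three-dimensional tight-binding rings containing any fixed number of grain boundaries. The boundaries may be tilted, curved, atomically rough or intersecting, and the result holds for every configuration. At fixed aspect ratio the typical current, in units of $ev_F/L$, grows at least linearly with the width of the wire, and it does so up to temperatures of order $\hbar v_F/k_BL$. For a large class of strongly reflecting boundaries, each boundary costs at most one power of its tunneling amplitude. The proof covers the entire lower half of the band of the cubic lattice if the ring runs along [111], and the lowest third of that energy range if it runs along [100].

PACS. 73.23.Ra − Persistent currents.
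PACS. 73.40.-c − Electronic transport in interface structures.

## 1. Introduction

A phase-coherent metal ring threaded by a magnetic flux carries an equilibrium current even when it is disordered.[1] For non-interacting electrons the natural unit of this current is $I_0\sim ev_F/L$, where $L$ is the circumference. A defect-free ring with $\eta$ channels carries a typical current of order $\sqrt{\eta}\,I_0$. Random impurities with mean free path $l$ damp this contribution by $e^{-L/2l}$ and leave a diffusive current of order $I_0l/L$.[2,3] Chandrasekhar *et al.*[4] nevertheless observed currents of order $I_0$ in gold rings with $l/L\sim0.01$. Later measurements on other samples[5,6] agreed with the diffusive theory.

Kirczenow[7] proposed that grain boundaries can reduce the conductance far more than the persistent current. His simulations of separable Hamiltonians showed $I_{typ}/I_0$ increasing linearly with the wire width $N$ at a fixed small transmission. For non-separable Hamiltonians he could treat only one or two boundaries, and in one of the two-boundary cases the growth law could not be determined. He left open the scaling with $N$ for many dilute, non-radial boundaries.

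Singha Deo[8] interpreted those simulations in terms of one-dimensional scattering. Feilhauer and Moško simulated long two-dimensional rings with many randomly oriented boundaries. They found currents within a factor of about three of the diffusive value, a further enhancement for columnar grains,[9] and currents of order $I_0$ when the disorder is due to rough edges.[10] Vignale[11] derived a rigorous *upper* bound on the current. None of this work establishes whether the growth with $N$ survives in a general non-separable ring.

This article shows that it does, by proving a *lower* bound that holds for every arrangement of weakened bonds. At energies outside the band, the flux dependence of the spectrum is described by a sum of positive terms, which is easily estimated in any geometry. Analyticity then carries the estimate to the Fermi energy.

Three earlier ideas enter the argument. Korotyaev and Saburova[12] used sums over winding loops to bound the bandwidths of periodic graphs from below. Exponential weights at complex energy go back to Combes and Thomas.[13] Harmonic measure on a triangle was used by Killip and by Denisov[14] to study absolutely continuous spectra. The additional ingredient here is the trace estimate (6), which has the correct power of $N$ for all configurations.

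## 2. Models and Method

Consider the sites $\mathbf r$ of the simple cubic lattice inside a prism whose cross-section is a square of side $N$. The axis of the prism is $\mathbf a=(1,0,0)$, $(1,1,0)$ or $(1,1,1)$, and these cases are labelled $d=1,2,3$. The sites form layers $j=\mathbf a\cdot\mathbf r$. A ring of $Z$ layers, with $Z$ a multiple of $d$, is made by identifying $\mathbf r$ with $\mathbf r+\mathbf R$, where $\mathbf R=Z\mathbf a/d$. Its aspect ratio is $M=Z/N$.

Each nearest-neighbor bond $b$ has a hopping amplitude $t_0\tau_b$, with *arbitrary* $0\le\tau_b\le1$. The Hamiltonian is

$$H=-d\,t_0K,\qquad K=W+e^{i\varphi/Z}S+e^{-i\varphi/Z}S^\dagger ,\tag{1}$$

where $\varphi/2\pi$ is the flux in units of $h/e$. The block $W_j$ of $W$ describes hopping within layer $j$, and the block $S_j$ of $S$ describes hopping from layer $j$ to layer $j+1$. Their matrix elements are $\tau_b/d$. Thus $\|S\|\le1$ and $\|W\|\le w\equiv6/d-2$. The model of Ref. [7] is the case $d=1$, with $\tau_b=\tau\equiv t_{gb}/t_0$ on bonds that cross a grain boundary and $\tau_b=1$ elsewhere.

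The defects and the temperature $T$ will enter through

$$D=\frac1{N^2}\sum_b{}'\ln\frac1{\tau_b},\qquad \Theta=\frac{Zk_BT}{t_0}.$$

The sum includes only bonds lying more than $N/8$ from the surface, so the surface may be arbitrarily rough within that depth. A boundary of bounded thickness and area of order $N^2$ contains of order $N^2$ bonds, whatever its shape. If all the boundaries together contain at most $AN^2$ bonds, then $D\le A\ln(1/\tau)$. A fixed number of boundaries therefore corresponds to bounded $D$ as $N\to\infty$.

Write the current at chemical potential $E_F$ as $I=\sum_nI_n\sin n\varphi$. Let $J$ be any fixed closed interval of positive length within

$$-6t_0<E_F<-(6-2d)t_0 .$$

The typical current of a *given* ring is $I_{typ}=\langle I_1^2\rangle^{1/2}$, where $\langle\dots\rangle$ is the average over $E_F\in J$. For definiteness take $I_0=2et_0/\hbar Z$, which is of order $ev_F/L$. Below, $c$ and $C$ denote positive constants that depend only on $J$, measured in units of $t_0$. They may change from line to line.

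Put $E_F=-d\,t_0\mu$, and regard $J$ also as an interval of $\mu$ inside $(w,w+2)$. In terms of the eigenvalues $\varepsilon_n$ of $K$, define

$$\omega(\mu)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\cos\varphi\sum_n\max(\varepsilon_n-\mu,0).$$

Differentiating the grand potential with respect to the flux, and including spin, gives

$$|I_1|=2dZ\,|\omega_T(\mu)|\,I_0 .\tag{2}$$

Here $\omega_T=p*\omega$, and $p$ is the usual thermal broadening function. The Fourier transform of $p$ is $\gamma s/\sinh\gamma s$, with $\gamma=\pi k_BT/dt_0$.

Since $\mathrm{Tr}\,K$ is independent of the flux, $\omega$ vanishes outside $[-w-2,w+2]$. Also $|\omega|\le CZN^2$. For any smooth $f$, Taylor's formula gives

$$\int_0^{2\pi}\frac{d\varphi}{2\pi}\cos\varphi\;\mathrm{Tr}f(K)=\int\omega f''\,d\mu .$$

A closed path of fewer than $Z$ steps cannot wind around the ring, so $\mathrm{Tr}K^n$ is independent of the flux for $n<Z$. Hence *$\omega$ is orthogonal to all polynomials of degree at most $Z-3$*.

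The central quantity is

$$F(z)=-\int_0^{2\pi}\frac{d\varphi}{2\pi}\cos\varphi\;\mathrm{Tr}\ln(z-K)=\int\frac{\omega(\mu)\,d\mu}{(z-\mu)^2},\tag{3}$$

which is analytic off $[-w-2,w+2]$.

## 3. Results for Non-Separable Hamiltonians: Arbitrary Grain Boundaries

**Theorem 1.** *There are constants $c,C>0$, depending only on $J$, such that every ring (1) with $Ce^{C(D+\Theta)}\le Z\le cN^2/\ln N$ satisfies*

$$I_{typ}\ \ge\ \langle|I_1|\rangle\ \ge\ c\,e^{-C(D+\Theta)}\,\frac NM\,I_0 .\tag{4}$$

For fixed $M$ and bounded $D$ and $\Theta$, the size condition holds at all large $N$. Thus $I_{typ}/I_0$ grows at least linearly with $N$, which is the power found for a defect-free ring.[2,3]

To prove this, write

$$z=w+2\cosh\kappa,\qquad\kappa=x+iq,\qquad U(\kappa)=\frac Z{N^2}\,e^{Z\kappa}F(z).\tag{5}$$

Choose $0<q_1<q_2<\pi/2$ so that $w+2\cos q$ sweeps the middle third of $J$ for $q_1\le q\le q_2$. Set $\kappa_0=1$, and consider the region $0<x\le2\kappa_0+1$, $|q|\le q_2$. There $z$ is either non-real or greater than $w+2$, so $U$ is analytic. The proof has three steps.

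### (a) An upper bound at complex energy

It will be shown that throughout this region, for every configuration,

$$|U(\kappa)|\le C/x^2 .\tag{6}$$

Unroll the ring into an infinite periodic wire at zero flux. Let $G_j$ be the surface Green's function of the half-wire consisting of layers $j,j+1,\dots$, and put $X_j=G_{j+1}S_j$. Then $G_j$ is symmetric, has period $Z$, and obeys

$$G_j^{-1}=z-W_j-S_j^\dagger X_j .\tag{7}$$

Introduce

$$\zeta=e^\kappa,\qquad\nu=2\sinh\kappa,\qquad\alpha=\mathrm{Re}\,\nu=2\sinh x\cos q,\qquad\beta=\sinh2x .$$

These satisfy $\beta\ge\alpha\ge cx$ and

$$\mathrm{Re}[\bar\nu(z-w)]=2\beta,\qquad\bar\nu+|\zeta|^2\nu=2\beta\zeta .$$

With $\mathrm{Re}$ denoting the Hermitian part of a matrix, define

$$P_j=\mathrm{Re}(\bar\nu G_j^{-1})-\beta=\beta+\alpha(w-W_j)-\mathrm{Re}(\bar\nu S_j^\dagger X_j).\tag{8}$$

Since $G_{j+1}^{-1}X_j=S_j$, one also has

$$X_j^\dagger P_{j+1}X_j=\mathrm{Re}(\nu S_j^\dagger X_j)-\beta X_j^\dagger X_j .$$

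Subtracting $|\zeta|^2$ times this from (8) and completing the square yields the identity

$$P_j-|\zeta|^2X_j^\dagger P_{j+1}X_j=\alpha(w-W_j)+\beta(1-S_j^\dagger S_j)+\beta(S_j-\zeta X_j)^\dagger(S_j-\zeta X_j).\tag{9}$$

The right side is at least $\alpha Q_j$, where $Q_j=w-W_j+1-S_j^\dagger S_j$.

The eigenvalues of $Q_j$ can be bounded independently of the defects. Given a vector $\psi$ on layer $j$, let $f$ equal $\psi$ on that layer, $S_j\psi$ on layer $j+1$, and zero outside the wire. Then

$$\langle\psi|Q_j|\psi\rangle=\frac1d\sum_{b=(\mathbf r\mathbf r')}\left(|f_{\mathbf r}|^2+|f_{\mathbf r'}|^2-2\tau_b\,\mathrm{Re}\,\bar f_{\mathbf r}f_{\mathbf r'}\right)\ge\frac1{2d}\sum_b|f_{\mathbf r}-f_{\mathbf r'}|^2 .$$

The sums run over all bonds of the infinite lattice within layer $j$ or between layers $j$ and $j+1$, with $\tau_b=0$ for bonds not in the wire.

A layer is a two-dimensional lattice generated by the vectors $\mathbf e_1-\mathbf e_i$ $(1<i\le d)$ and $\mathbf e_i$ $(i>d)$. Sites differing by a generator are joined either by one bond, or by two bonds through layer $j+1$. Hence $Q_j$ is at least a constant times the Dirichlet Laplacian of a square lattice, restricted to a subset of a box of side $CN$. The eigenvalues for that box are at least $c(n_1^2+n_2^2)/N^2$, with $n_1,n_2\ge1$. By the min-max principle, the $i$th smallest eigenvalue of $Q_j$ is therefore at least $ci/N^2$.

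Next, $P_j$ is positive. If the half-wire is cut off after layer $n$, then $P_n=\beta+\alpha(w-W_n)>0$, and (9) gives $P_j\ge\alpha Q_j>0$ by backward induction. The truncated resolvents converge as $n\to\infty$, so the inequality holds for the half-wire too. Positivity of $P_j$ implies $\|G_j\|\le|\nu|/\beta$, and (8) then gives $\|P_j\|\le C/x$.

Now set $Y_j=\zeta P_{j+1}^{1/2}X_jP_j^{-1/2}$. By (9),

$$Y_j^\dagger Y_j\le1-\alpha P_j^{-1/2}Q_jP_j^{-1/2}.$$

Using the min-max principle again, the $i$th largest singular value of $Y_j$ obeys

$$\sigma_i(Y_j)\le\exp(-cx^2i/N^2).$$

Let $X=X_{Z-1}\cdots X_0$. Because $P_Z=P_0$, the matrix $\zeta^ZX$ is similar to $Y_{Z-1}\cdots Y_0$. The eigenvalues of $X$ thus lie inside the unit circle, and Hölder's inequality for traces gives

$$|\zeta^Z\,\mathrm{Tr}X|\le\prod_j\Big(\sum_i\sigma_i(Y_j)^Z\Big)^{1/Z}\le\sum_{i\ge1}e^{-cx^2Zi/N^2}\le\frac{CN^2}{Zx^2}.\tag{10}$$

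Finally, let $G$ be the block-diagonal matrix on the ring with blocks $G_j$. Equation (7) is equivalent to

$$z-K=(1-e^{-i\varphi/Z}S^\dagger G)\,G^{-1}(1-e^{i\varphi/Z}GS).$$

Since $S^\dagger G$ is the transpose of $GS$,

$$\det(z-K)=\det G^{-1}\,\det(1-e^{i\varphi}X)\,\det(1-e^{-i\varphi}X).$$

Expanding the logarithm in (3) shows that $F=\mathrm{Tr}X$. Thus (10) proves (6).

### (b) A lower bound outside the band

It will now be shown that

$$U(\kappa_0)\ge c\,e^{-CD}.\tag{11}$$

Let $z_0=w+2\cosh\kappa_0$. Consider a random walk on the infinite cubic lattice in which each step to layer $j\pm1$ has probability $e^{\pm\kappa_0}/dz_0$, and each step within a layer has probability $1/dz_0$. These probabilities sum to one. The drift is parallel to $\mathbf a$ and amounts to $v=2\sinh\kappa_0/z_0$ layers per step.

An $n$-step path $\Gamma$ from $\mathbf 0$ to $\mathbf R$ has probability $\mathrm{Pr}(\Gamma)=e^{Z\kappa_0}(dz_0)^{-n}$. Expanding (3) in powers of $K/z_0$ therefore gives

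$$e^{Z\kappa_0}F(z_0)=\sum_n\frac1n\sum_\Gamma\mathrm{Pr}(\Gamma)\sum_{\mathbf r}\ \prod_{b\in\mathbf r+\Gamma}\tau_b ,\tag{12}$$

where $\mathbf r$ runs over the ring and the product is over the steps of the translated path. No term is negative, so any terms may be discarded.

Keep only those $n$ that have the parity of $Z$ and satisfy $|n-Z/v|\le\sqrt Z$. The local central limit theorem[15] states that the probability of reaching a site of the allowed parity is twice the limiting Gaussian density, up to an error $o(n^{-3/2})$. For each retained $n$, the walk thus ends at $\mathbf R$ with probability at least $cZ^{-3/2}$.

The transverse steps are bounded and have mean zero. By Hoeffding's inequality, the probability of ever straying more than $N/8$ sideways is at most $CZe^{-cN^2/Z}$. Under the size condition this is negligible compared with $Z^{-3/2}$. Discard such paths as well.

Keep only starting points $\mathbf r$ in the *core*, defined as the sites more than $N/4$ from the surface. There are $V\ge cZN^2$ of them. For a fixed step of a fixed path, different starting points give different bonds, and all of these bonds are counted in $D$. Consequently

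$$\frac1V\sum_{\mathbf r}\sum_{b\in\mathbf r+\Gamma}\ln\frac1{\tau_b}\le\frac{nN^2D}V\le CD .$$

By convexity of the exponential, the sum over $\mathbf r$ in (12) is at least $Ve^{-CD}$. Collecting the factors,

$$e^{Z\kappa_0}F(z_0)\ge c\,Z^{1/2}\cdot Z^{-1}\cdot Z^{-3/2}\cdot ZN^2e^{-CD}=c\,\frac{N^2}Z\,e^{-CD},$$

which is (11).

### (c) Passage to the Fermi energy

Put $x_0=1/Z+\gamma/(2\sin q_1)$. Then $Zx_0\le1+C\Theta$, and the size condition makes $x_0$ small. Consider the triangle with vertices

$$x_0+iq_1,\qquad x_0+iq_2,\qquad x_0+2\kappa_0-\tfrac i2(q_1+q_2).$$

It lies in the region where (6) holds, and it contains $\kappa_0$ at a distance at least $c$ from its sides. Let $m$ be the harmonic measure on its boundary as seen from $\kappa_0$. Since $U$ is analytic,[16]

$$\ln|U(\kappa_0)|\le\int\ln|U|\,dm .$$

The density of $m$ with respect to arc length is at most $C$, by comparison with the half-plane bounded by each side. The vertical side has measure $m_0\ge c$.

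The two slanted sides contribute at most $C$ to the integral, by (6) and the integrability of $\ln x$. By concavity of the logarithm, the vertical side contributes at most $m_0\ln\big(C\int|U|\,dq\big)$. Together with (11) and (5) this gives

$$\int_{q_1}^{q_2}|F(z)|\,dq\ \ge\ c\,e^{-C(D+\Theta)}\frac{N^2}Z,\qquad z=w+2\cosh(x_0+iq).\tag{13}$$

On this curve $\mathrm{Im}\,z\ge\gamma+c/Z$, and $\mathrm{Re}\,z$ lies in the middle half of $J$. For $\mathrm{Im}\,y>\gamma$ define

$$k(y)=\frac1{y^2+\gamma^2}=-\int_0^\infty\frac{\sinh\gamma s}\gamma\,e^{isy}\,ds .$$

Convolution with $p$ multiplies the integrand by $\gamma s/\sinh\gamma s$, and so turns $k(y)$ into $1/y^2$. Equation (3) therefore becomes

$$F(z)=\int\omega_T(\mu)\,k(z-\mu)\,d\mu .$$

Split this integral using a smooth cutoff $0\le\chi\le1$ that is supported in $J$ and equals one on its middle three quarters.

The part containing $1-\chi$ equals $\int\omega f\,d\mu$, where $f=p*[(1-\chi)k(z-\cdot)]$ and $|f'''|\le C$. By Jackson's theorem,[17] such a function can be approximated on $[-w-2,w+2]$ to within $CZ^{-3}$ by a polynomial of degree $Z-3$. Since $\omega$ is orthogonal to that polynomial and $|\omega|\le CZN^2$, this part is at most $CN^2/Z^2$.

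For the part containing $\chi$, use

$$|k(z-\mu)|\le\frac1{(\mathrm{Re}\,z-\mu)^2+(c/Z)^2},$$

whose integral over $q$ is at most $CZ$. Hence

$$\int_{q_1}^{q_2}|F|\,dq\le CZ\int_J|\omega_T|\,d\mu+\frac{CN^2}{Z^2}.$$

Combining this with (2) and (13),

$$\frac{\langle|I_1|\rangle}{I_0}\ge\frac{N^2}Z\Big(c\,e^{-C(D+\Theta)}-\frac CZ\Big).\tag{14}$$

The size condition makes the second term at most half the first, and $N^2/Z=N/M$. This proves Theorem 1. ∎

## 4. Results for Strongly Reflecting Grain Boundaries

Theorem 1 gives a coefficient $\tau^{CA}$. The exponent can be reduced to the number of boundaries.

Take $d=1$. Describe each boundary by an arbitrary integer height function $h(k,l)$ of the transverse coordinates. Its weak bonds are those that join the region $j\le h(k,l)$ to the rest of the unrolled wire, repeated with period $Z$. Suppose that there are $B$ such boundaries, that no two share a bond, and that together they contain at most $AN^2$ bonds. Each weak bond has strength $\tau$, and all other bonds have strength one. Tilted, stepped, curved and rough boundaries are all included.

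Every axial line then contains exactly $B$ weak bonds, and every closed path that winds around the ring crosses at least $B$.

**Theorem 2.** *There are constants $c',C'>0$, depending only on $J$ and $A$, such that for all $0<\tau\le1$ and $C'\tau^{-B}e^{C'\Theta}\le Z\le c'N^2/\ln N$,*

$$I_{typ}\ge c'\,\tau^B\,e^{-C'\Theta}\,\frac NM\,I_0 .\tag{15}$$

It suffices to find $\kappa_0$, depending only on $A$, for which

$$U(\kappa_0)\ge c'\tau^B,\qquad|U(\kappa)|\le C'\tau^B/x^{B+2}.\tag{16}$$

Step (c) can then be applied to $U/\tau^B$. It yields (14) with $c'\tau^Be^{-C'\Theta}$ as the first term in the bracket.

For the first inequality, return to the paths retained in step (b). The core is a union of complete axial lines, so a given axial step lands on a weak bond for exactly a fraction $B/Z$ of the starting points. There are at most $n-Z$ transverse steps, and for each of them the fraction is at most $CA/Z$. The mean number of weak bonds crossed is therefore at most

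$$B+(B+CA)\,\frac{n-Z}Z,\qquad\text{where}\quad\frac{n-Z}Z\le\frac1v-1+Z^{-1/2}.$$

Now $B\le A$, and $v\to1$ as $\kappa_0\to\infty$. So $\kappa_0$ can be fixed such that this mean is at most $B+\frac12$ for $Z\ge C'$. The number of crossings is an integer not less than $B$, and must then equal $B$ for at least half of the starting points. The sum over $\mathbf r$ in (12) is thus at least $V\tau^B/2$, as required.

For the second inequality, let $\tau$ be complex, with $|\tau|<\delta\equiv\alpha/2|\nu|$. Here $S_j$ is diagonal. Continue (7) analytically by writing $S_j$ in place of $S_j^\dagger$, and keep the definition $P_j=\mathrm{Re}(\bar\nu G_j^{-1})-\beta$. The same algebra gives (9), with two replacements on its right side:

$$\alpha(w-W_j)\to\mathrm{Re}[\bar\nu(w-W_j)],\qquad S_j\to\tilde S_j,\quad\text{where}\quad\tilde S_j^\dagger=\frac{\bar\nu S_j+|\zeta|^2\nu\bar S_j}{2\beta\zeta}.$$

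The entries of $\tilde S_j$ equal one on normal bonds. On weak bonds their modulus is at most $|\nu|\delta/(2\sinh x)\le\frac12$. Thus $\|\tilde S_j\|\le1$. Since $|\mathrm{Re}\,\bar\nu\tau|\le\alpha/2$, each bond in the layer contributes at least $\frac\alpha4|\psi_{\mathbf r}-\psi_{\mathbf r'}|^2$ to the quadratic form of $\mathrm{Re}[\bar\nu(w-W_j)]$.

The backward induction therefore goes through. It shows that the truncated $G_j$ exist, are analytic in the disk $|\tau|<\delta$, and are bounded by $|\nu|/\beta$. They converge for real $\tau\ge0$, so by Vitali's theorem they converge throughout the disk. The limit is periodic in $j$ by analytic continuation. Hence $\mathrm{Tr}X$ is analytic in the disk and obeys (10) there.

The Taylor coefficients of $F$ in $\tau$ of order below $B$ vanish at large real $z$, by the expansion (12). They are analytic in $z$ off $[-w-2,w+2]$, so they vanish identically. The Schwarz lemma now gives $|U|\le C'x^{-2}(\tau/\delta)^B$ for $0<\tau<\delta$. For $\delta\le\tau\le1$ the same inequality follows from (6). Since $\delta\ge c'x$, this proves (16) and Theorem 2. ∎

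## 5. Comparison with Random Defect Models

It remains to show that these rings are poor conductors. As in Ref. [7], cut the ring open and attach ideal leads. Identify $l/L$ with $\lambda_{av}=\langle3g/4\eta\rangle$, where $g=\mathrm{Tr}(\boldsymbol{tt}^\dagger)$ and $\eta\ge cN^2$ is the number of open channels. Suppose that at least one boundary, with at most $AN^2$ bonds of strength $\tau$, separates the two leads.

Occupy the scattering states incident from the left at all energies, and let $\Pi$ be the projector onto them. The particle current per spin is $(2\pi\hbar)^{-1}\int g\,dE$. It is also the sum of the currents $(2t_{gb}/\hbar)\,\mathrm{Im}\,\Pi_{\mathbf r\mathbf r'}$ through the bonds of that boundary. Off-diagonal elements of a projector have modulus at most $\frac12$. Therefore

$$\int g\,dE\le2\pi AN^2t_{gb},\qquad\lambda_{av}\le CA\tau ,\tag{17}$$

whatever other defects are present.

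Fix the number of boundaries, the bound $A$ and the aspect ratio. By (17), $\tau$ can be chosen independently of $N$ so that $\lambda_{av}$ is below 0.01, or any other prescribed value. By (4), $I_{typ}/I_0$ then still grows at least linearly with $N$, for every configuration.

At the same conductance, impurity theory predicts a current of order $I_0(\lambda_{av}+Ne^{-1/2\lambda_{av}})$. The first term does not grow with $N$. The coefficient of the second is exponentially small in $1/\tau$, whereas the coefficients in (4) and (15) are powers of $\tau$. For small $\tau$ and large $N$, impurity theory thus underestimates the current by an arbitrarily large factor.

This gives a precise form to the topological explanation offered in Ref. [7]. The bound (4) only counts the weak bonds, and is unchanged when they are rearranged within the interior of the wire. The bound (17) requires them to form a barrier across it.

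## 6. Comparison with Simulations and Experiment

The linear growth seen in Ref. [7] for one or two non-radial boundaries has been established here, as a lower bound, for any fixed number of boundaries of any shape. There is no conflict with the nearly diffusive currents of Refs. [9,10]. Those were obtained for narrow rings with many boundaries, where a bound of the form (4) is exponentially small.

The setting differs from that of Ref. [7] in two respects. First, the Fermi energies used there, $-1.73t_0\le E_F\le0$, are covered by Theorem 1 for rings along [111]. For the [100] orientation used in those simulations, the proof requires $E_F<-4t_0$.

Second, the average here is over the chemical potential. At $T=0$ and a given flux, the current at chemical potential $E_F$ is that of an isolated ring filled up to $E_F$. Also, $|I_1|$ is at most twice the flux average of $|I|$. The bounds therefore hold for isolated rings if $|I|$ is averaged over the flux and over electron numbers, each weighted by the gap to the next level. The average with equal weights has not been treated.

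The theorems do not by themselves explain the data of Ref. [4]. In those samples $N/M$ was only about 2 or 3,[7] the number of boundaries was unknown, and the constants in (4) have not been evaluated. Like that of Ref. [7], the model also neglects interactions and the curvature of the ring.

## 7. Proposed Tests

1) Geometrically similar rings with the same few boundaries and increasing width should show a growing $I_{typ}/I_0$. The boundaries need not be aligned or smooth.

2) This contribution should survive to $k_BT\sim\hbar v_F/L$. That is higher, by a factor of order $L/l$, than the Thouless energy that would be inferred from the resistance.

3) In a wide ring crossed by one irregular tunnel barrier, the current should fall no faster than the first power of the tunneling amplitude as the barrier is made more opaque, so long as the size condition of Theorem 2 holds.
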